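\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\blowup}{\CP^2\#\overline{\CP}{}^2}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\tN}{{\widetilde N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\SO}{SO}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Zollfrei metrics of split type]
{Zollfrei metrics of split type\\ and the topology of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

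\begin{abstract}
This note determines, up to homeomorphism, the closed simply connected
$4$-manifolds that carry a metric of signature~$(2,2)$ that is Zollfrei
in the sense of Guillemin. They are $S^2\times S^2$ and~$\blowup$.
In contrast with the classification of LeBrun and Mason,
no condition is placed on the Weyl curvature.

I also show that an infinite fundamental group, if one occurs at all,
must be virtually cyclic or virtually a surface group.
In signatures $(2,3)$ and~$(3,3)$, a closed simply connected Zollfrei
manifold has the real cohomology of $S^2\times S^3$ and $S^3\times S^3$,
respectively. Finally, I construct closed Zollfrei manifolds
of signatures $(2,4n)$ and~$(3,4n)$ with infinite fundamental group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

In~\cite{Guillemin}, Guillemin calls an indefinite metric on a closed
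manifold \emph{Zollfrei} if its null geodesics, lifted to the bundle of
null directions, fiber that bundle by circles. This is a property of the
conformal class. The basic example is $S^p\times S^q$ with the difference
of the two unit round metrics, and the basic problem is to decide which
other manifolds occur.

For Riemannian metrics with periodic geodesic flow, strong topological
restrictions come from the Bott--Samelson theorem~\cite[Chapter~7]{Besse}.
Its proof uses Morse theory for the energy, which does not carry over to
indefinite metrics. Guillemin conjectured that a Zollfrei $3$-manifold
must nevertheless be covered by~$S^2\times\bbR$. Suhr~\cite{Suhr}
disproved this by constructing examples on nontrivial circle bundles
over surfaces.

In signature~$(2,2)$, the main result is that of LeBrun and
Mason~\cite{LM} (see also the surveys~\cite{DGM,DW}). They show that a
connected, oriented, \emph{self-dual} $4$-manifold whose null geodesics
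are all embedded circles is homeomorphic to $S^2\times S^2$ or to the
quadric $(S^2\times S^2)/\pm1$. Their proof rests on the $3$-parameter
family of totally null surfaces, which exists only when half of the Weyl
tensor vanishes. As far as I know, the problem has remained open without
that hypothesis, even for simply connected manifolds.

In this note, I settle the simply connected case:
\begin{quote}
\emph{A closed simply connected $4$-manifold with a Zollfrei metric of
signature~$(2,2)$ is homeomorphic to $S^2\times S^2$ or to~$\blowup$.
Both of these manifolds carry such metrics.}
\end{quote}
The restriction is part of Proposition~\ref{prop:four}, which allows
any fundamental group and also allows exceptional orbits of shorter
period. The metric on~$\blowup$ is given in Proposition~\ref{prop:bundle}.

The method is explained in~\S\ref{sec:reversible}. Reversing the direction
of each geodesic changes the sign of the Euler class of the circle
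fibration. On the other hand, in signature~$(2,2)$ and over the universal
cover, this reversal is homotopic to the identity of the bundle of null
directions. Together, these two facts determine the third Betti number of
that bundle. The ingredients are familiar in the Riemannian setting.
The Gysin sequence of the manifold of geodesics, and the homotopy from a
closed geodesic to its reverse, can be found in~\cite{Besse}. The
$\mathrm{O}(2)$-symmetry generated by the flow and the reversal is
exploited by Radeschi and Wilking~\cite{RW}.

In~\S\ref{sec:higher}, I apply the same method in signatures $(2,3)$
and~$(3,3)$, and to the irregular curves of generic plane fields in
dimensions $5$ and~$6$. The examples are constructed
in~\S\ref{sec:examples}.

Two limitations should be stated. First, for infinite fundamental group,
Proposition~\ref{prop:four} leaves two types of $4$-manifold, and I have
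not been able to realize or to exclude them.
Proposition~\ref{prop:infinite} shows that infinite fundamental groups do
occur in signature~$(2,4)$. Second, Guillemin's definition differs from
that of~\cite{LM}. I assume that the flow is periodic, rather than merely
that each geodesic closes up, and I do not assume that the geodesics are
embedded.

\section{Reversible periodic systems}\label{sec:reversible}

All manifolds are smooth and connected. Cohomology has real coefficients
unless others are shown.

\subsection{Ray bundles}
Let $M$ be a closed manifold. Let $N\to M$ be a subbundle of the bundle
of tangent rays that has compact connected fibers and is invariant under
the involution $\iota(v)=-v$. A \emph{reversible system} on~$N$ is an
oriented foliation of~$N$ by curves such that $\iota$ carries leaves to
leaves and reverses their orientations.

\begin{definition}[Periodicity]
A reversible system is \emph{periodic} if its leaves are the orbits of a
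smooth circle action.
\end{definition}

The principal example comes from a metric~$g$ of signature~$(p,q)$ with
$p,q\ge2$. Here $N$ is the bundle of null rays, and the leaves are the
tangent lifts of the oriented null geodesics. An orthogonal splitting
$TM=T_+\oplus T_-$ into a positive and a negative subbundle gives an
identification
\begin{equation}\label{eq:N}
N=S(T_+)\times_M S(T_-),
\end{equation}
under which $\iota$ is the antipodal map of both sphere bundles.
I will say that $g$ is \emph{periodic} if this system is periodic.
It is \emph{Zollfrei} if the circle action can be chosen to be free.

\subsection{Normalizing and lifting the flow}
Let $\tM$ be the universal cover of~$M$, and let $\tN\to\tM$ be the
pullback of~$N$. It has its own involution $\iota(v)=-v$.

\begin{proposition}\label{prop:lift}
If a reversible system on~$N$ is periodic, then $\tN$ carries a circle
action whose generator~$X$ is nowhere zero and satisfies $\iota_*X=-X$.
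\end{proposition}

\begin{proof}
Let $X_1$ be the positively oriented generator of an effective action
of~$\bbR/\bbZ$ whose orbits are the leaves. Then $X_2=-\iota_*X_1$
generates a second such action. Let $\tau_i$ be the $1$-form along the
leaves with $\tau_i(X_i)=1$, so that $\iota^*\tau_1=-\tau_2$. Define $X$
to be tangent to the leaves and to satisfy
\[
\tfrac12(\tau_1+\tau_2)(X)=1.
\]
Then $\iota_*X=-X$. Both actions are free on a dense open union of
leaves, and there the flow of~$X$ has period~$1$. By continuity, its
time-one map is the identity on all of~$N$.

Now lift $X$ to~$\tN$, and let $\varphi_t$ be its flow. Since the fibers
of $N\to M$ are connected, $\tN\to N$ is a connected regular covering with
group~$\pi_1(M)$. Hence $\varphi_1$ is an element of this group, and so
it commutes with~$\iota$. But $\iota\varphi_1\iota=\varphi_{-1}$.
Thus $\varphi_2$ is the identity.
\end{proof}

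\subsection{The Gysin sequence with signs}\label{ssec:gysin}
Let $Y$ be any manifold with a circle action whose generator~$X$ is
nowhere zero, and let $\iota$ be a diffeomorphism of~$Y$ with
$\iota_*X=-X$. Assume either that $\iota$ is an involution or that
$H^*=H^*(Y)$ has finite dimension.

The complex $\Omega_{\rm inv}$ of invariant forms computes~$H^*$.
Let $\Omega_{\rm bas}\subset\Omega_{\rm inv}$ be the kernel of the
contraction~$i_X$, and let $B^*$ be its cohomology. Then $B^0=\bbR$, and
$B^j=0$ unless $0\le j<\dim Y$. There is an invariant $1$-form taking the
value~$1$ on~$X$, so the sequence
\[
0\longrightarrow\Omega^j_{\rm bas}\longrightarrow\Omega^j_{\rm inv}
\xrightarrow{\ i_X\ }\Omega^{j-1}_{\rm bas}\longrightarrow0
\]
is exact. Its long exact sequence shows, by induction on the degree, that
$B^*$ has finite dimension whenever $H^*$ does.

The map $\iota^*$ preserves these complexes and anticommutes with~$i_X$.
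For $\epsilon=\pm1$, let a subscript~$\epsilon$ denote the generalized
$\epsilon$-eigenspace of~$\iota^*$. Under either assumption, passing to
these spaces preserves exactness. This gives exact sequences
\begin{equation}\label{eq:gysin}
\cdots\longrightarrow B^{j-2}_{-\epsilon}\xrightarrow{\ e\ }B^j_\epsilon
\xrightarrow{\ r\ }H^j_\epsilon\xrightarrow{\ I\ }B^{j-1}_{-\epsilon}
\xrightarrow{\ e\ }B^{j+1}_\epsilon\longrightarrow\cdots.
\end{equation}
Note that $r\colon B^*\to H^*$ is a ring homomorphism and that
$s=r\circ I$, being induced by~$i_X$, is a graded derivation of~$H^*$.

\begin{proposition}\label{prop:pairing}
In this situation, the following hold.
\begin{enumerate}
\item If $I$ vanishes on $H^{j+2l-1}_{(-1)^l\epsilon}$ for every
$l\ge1$, then $B^j_\epsilon=0$.
\item If $H^{j+2l-1}_{(-1)^l\epsilon}=H^{j-2l+1}_{(-1)^l\epsilon}=0$
for every $l\ge1$, then $H^j_\epsilon=0$.
\item If $\dim Y=6$ and $\iota^*$ is the identity on~$H^*$, then
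$\dim H^3=1+\dim H^6$.
\end{enumerate}
\end{proposition}

\begin{proof}
In~(1), each map~$e$ in the chain
\[
B^j_\epsilon\to B^{j+2}_{-\epsilon}\to B^{j+4}_\epsilon\to\cdots
\]
is injective, and the terms eventually vanish.

In~(2), the first part gives $B^j_\epsilon=0$. Also, each map~$e$ in
\[
\cdots\to B^{j-5}_{-\epsilon}\to B^{j-3}_\epsilon\to B^{j-1}_{-\epsilon}
\]
is surjective, so $B^{j-1}_{-\epsilon}=0$. Now use~\eqref{eq:gysin}.

In~(3), one has $H^*_-=0$, so $e\colon B^j_+\to B^{j+2}_-$ is an
isomorphism for every integer~$j$. In particular,
\[
B^1_-=0,\qquad B^2_-\simeq\bbR,\qquad
B^5_-\simeq B^3_+,\qquad B^4_+\simeq B^6_-=0.
\]
The cases $j=3$ and $j=6$ of~\eqref{eq:gysin} therefore read
\[
0\to B^3_+\to H^3\to\bbR\to0
\qquad\text{and}\qquad H^6\simeq B^5_-\simeq B^3_+ .\qedhere
\]
\end{proof}

\section{The four-dimensional case}\label{sec:four}

Let $M$ be a closed $4$-manifold with a periodic metric of
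signature~$(2,2)$.

\subsection{The Betti numbers of the universal cover}
Orient the pullbacks of $T_\pm$ to~$\tM$, and let $e_\pm\in H^2(\tM)$ be
their Euler classes. By~\eqref{eq:N}, $\tN\to\tM$ is a principal bundle
with group~$S^1\times S^1$, and $\iota$ is the action of $(-1,-1)$.
Hence $\iota$ is homotopic to the identity. Since $\tN$ is an orientable
$6$-manifold, Propositions~\ref{prop:lift} and~\ref{prop:pairing}(3) give
\begin{equation}\label{eq:b3}
\dim H^3(\tN)=
\begin{cases}2&\text{if $\tM$ is compact,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}

This number can also be computed from the Serre spectral sequence
\[
E_2=H^*(\tM)\otimes\Lambda(a_+,a_-),\qquad \d_2a_\pm=e_\pm .
\]
Write $h_j=\dim H^j(\tM)$, allowing the value~$\infty$ for the moment.
Put $\delta=0$ if $e_+=e_-=0$, and $\delta=1$ otherwise. Since $h_1=0$,
the terms of total degree~$3$ are $E_2^{2,1}$, of dimension~$2h_2$, and
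$E_2^{3,0}$, of dimension~$h_3$.

The map $\d_2\colon E_2^{0,2}\to E_2^{2,1}$ sends $a_+a_-$ to
$e_+a_--e_-a_+$, so it has rank~$\delta$. The map
$\d_3\colon E_3^{0,2}\to E_3^{3,0}$ is zero: its domain vanishes when
$\delta=1$, while $a_+$ and $a_-$ are permanent cycles when $\delta=0$.
The only other differential that matters is
$\d_2\colon E_2^{2,1}\to E_2^{4,0}=H^4(\tM)$.

If $\tM$ is compact, then $h_3=0$, and $e_+e_-$ evaluates to
$\chi(\tM)=2+h_2\ne0$. Thus $\delta=1$, the last differential has
rank~$1$, and $\dim H^3(\tN)=2h_2-2$. By~\eqref{eq:b3},
\begin{equation}\label{eq:compact}
h_2=2.
\end{equation}

If $\tM$ is not compact, then $H^4(\tM)=0$, so~\eqref{eq:b3} becomes
$2h_2+h_3-\delta=1$. Since $\delta=1$ forces $h_2\ge1$, the only
solutions are
\begin{equation}\label{eq:open}
(h_2,h_3)=(0,1)\qquad\text{and}\qquad(h_2,h_3)=(1,0).
\end{equation}

\subsection{The classification}
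I will use three results from topology.
\begin{itemize}
\item Closed, simply connected, smooth $4$-manifolds with isomorphic
intersection forms are homeomorphic~\cite{Freedman}.
\item A closed orientable $4$-manifold with $\pi_1\simeq\bbZ$ and
$\pi_2=0$ is homeomorphic to $S^1\times S^3$~\cite[\S10.7]{FQ}.
\item If $\pi$ is finitely presented and $H^2(\pi;\bbQ\pi)$ has
dimension~$1$, then a subgroup of finite index in~$\pi$ is the
fundamental group of a closed aspherical surface~\cite{Bowditch}.
\end{itemize}
The way in which they are combined below is standard; compare
Hillman~\cite[Chapters 10 and~11]{Hillman}.

\begin{proposition}\label{prop:four}
Let $M$ be a closed $4$-manifold with a periodic metric of
signature~$(2,2)$. Then exactly one of the following holds.
\begin{enumerate}
\item $\tM$ is homeomorphic to $S^2\times S^2$ or to~$\blowup$, and the
order of $\pi_1(M)$ divides~$4$.
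\item A finite cover of~$M$ is homeomorphic to $S^1\times S^3$.
\item $\tM$ is homotopy equivalent to~$S^2$, and a finite cover of~$M$
has the fundamental group of a closed aspherical surface.
\end{enumerate}
The first case holds if and only if $\chi(M)>0$.
\end{proposition}

\begin{proof}
Suppose first that $\tM$ is compact. By~\eqref{eq:compact},
$\chi(\tM)=4$, so the order of $\pi_1(M)$ divides~$4$. Let $\sigma$ be
the signature of~$\tM$, oriented by $T_+\oplus T_-$. Since
$p_1(\tM)=e_+^2+e_-^2$, the signature theorem gives
\[
\int_{\tM}(e_+\pm e_-)^2=3\sigma\pm8 .
\]
Because $|\sigma|\le2$, these two numbers have opposite signs. The
intersection form is thus indefinite, unimodular, and of rank~$2$.
There are just two such forms, those of $S^2\times S^2$ and~$\blowup$.
This gives~(1).

Now suppose that $\pi=\pi_1(M)$ is infinite. For $R=\bbZ$ or~$\bbQ$, the
spectral sequence of the universal covering gives an exact sequence
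\[
0\to H^2(\pi;R\pi)\to H^2(M;R\pi)\to
\Hom_\pi\bigl(H_2(\tM;\bbZ),R\pi\bigr).
\]
By~\eqref{eq:open}, the group $H_2(\tM;\bbZ)$ has finite rank. Every
nonzero $\pi$-invariant subgroup of~$R\pi$ has infinite rank, since a
nonzero element has infinitely many translates with disjoint supports.
So the last term vanishes. The middle term is $H^2_c(\tM;R)$, and
Poincar\'e duality yields
\begin{equation}\label{eq:H2}
H^2(\pi;R\pi)\simeq H_2(\tM;R).
\end{equation}
The same holds for each subgroup of finite index in~$\pi$. Moreover,
$H_3(\tM;\bbZ)\simeq H^1_c(\tM;\bbZ)$ is free abelian, of rank one less
than the number of ends of~$\pi$.

If $(h_2,h_3)=(0,1)$, then $\pi$ has two ends. Hence $M$ has an orientable
finite cover with fundamental group~$\bbZ$. By~\eqref{eq:H2}, this cover
has $\pi_2=0$. This gives~(2), and $\chi(M)=0$.

If $(h_2,h_3)=(1,0)$, then~\eqref{eq:H2} with $R=\bbQ$ shows that some
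finite cover~$M'$ has the fundamental group of a closed aspherical
surface~$\Sigma$. Taking $R=\bbZ$ then gives $H_2(\tM;\bbZ)\simeq\bbZ$.
All higher homology of~$\tM$ vanishes, so $\tM$ is homotopy equivalent
to~$S^2$. This gives~(3). The homotopy fibration $S^2\to M'\to\Sigma$
shows that $\chi(M')=2\chi(\Sigma)\le0$.
\end{proof}

\begin{corollary}[Some excluded manifolds]
There is no periodic metric of signature~$(2,2)$ on a K3 surface or on
any closed aspherical $4$-manifold.\qed
\end{corollary}

\section{Higher dimensions}\label{sec:higher}

\subsection{Signatures $(2,3)$ and $(3,3)$}
Let $E\to Z$ be an oriented vector bundle of rank~$3$, and let
$a\in H^2(S(E))$ be the Euler class of the vertical tangent bundle of its
sphere bundle. By the Leray--Hirsch theorem,
\begin{equation}\label{eq:LH}
H^*(S(E))=H^*(Z)\oplus a\,H^*(Z).
\end{equation}
The antipodal map changes the sign of~$a$.

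\begin{proposition}\label{prop:fivesix}
Let $M$ be closed and simply connected, with a periodic metric of
signature~$(p,3)$, where $p=2$ or~$3$. Then $M$ has the real cohomology
ring of $S^p\times S^3$.
\end{proposition}

\begin{proof}
By Poincar\'e duality, it suffices to find the Betti numbers of~$M$.
Apply~\S\ref{ssec:gysin} to $Y=N$, using Proposition~\ref{prop:lift}.
By Proposition~\ref{prop:pairing}(2), one has $H^2_+=0$ provided that
\begin{equation}\label{eq:vanish}
H^1_-=H^3_-=H^5_+=H^7_-=H^9_+=0 .
\end{equation}

Let $p=3$. Two applications of~\eqref{eq:LH} give
\[
H^j_+\simeq H^j(M)\oplus H^{j-4}(M),\qquad
H^j_-\simeq H^{j-2}(M)\oplus H^{j-2}(M).
\]
Since $H^1(M)=H^5(M)=0$, condition~\eqref{eq:vanish} holds, and so
$b_2(M)=0$. Since $N$ has a nowhere vanishing vector field,
$4\chi(M)=\chi(N)=0$. Thus $b_3(M)=2$.

Let $p=2$, and put $b=b_2(M)=b_3(M)$. Suppose first that the Euler
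class~$e_+$ of~$T_+$ is nonzero. The closed orientable $6$-manifold
$Z=S(T_+)$ then has $b_1(Z)=b_5(Z)=0$ and $b_2(Z)=b-1$. Its antipodal map
is homotopic to the identity, so $H^j_+=H^j(Z)$ and $H^j_-=aH^{j-2}(Z)$.
Again~\eqref{eq:vanish} holds, and $b=1$.

Finally, suppose that $p=2$ and $e_+=0$. Since $H^2(M;\bbZ)$ has no
torsion, $T_+$ is trivial. Thus $N=S^1\times S(T_-)$, with
$\iota(\theta,v)=(\theta+\pi,-v)$. The integral of $\d\theta$ over one
period of the flow does not depend on the starting point. It changes sign
under~$\iota$, so it is zero. Hence the circle action lifts to
$\bbR\times S(T_-)$, where it is reversed by the map~$\iota$ given by the
same formula. Apply~\S\ref{ssec:gysin} to this manifold instead. Its
cohomology has finite dimension, with
\[
H^j_+=H^j(M),\qquad H^j_-=a\,H^{j-2}(M).
\]
If $b$ were zero, Proposition~\ref{prop:pairing}(2) would give $H^0_+=0$,
which is absurd.

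Suppose that $b\ge2$. As $H^1=0$, also $B^1=0$, so $H^2$ lies in the
image of~$r$. The same is then true of $H^4_-=aH^2(M)$, and so $I$
vanishes on~$H^4_-$. Since $H^6_+=H^8_-=0$,
Proposition~\ref{prop:pairing}(1) gives $B^3_+=0$. Therefore $I$ is
injective on~$H^3(M)$.

Take any $y\in H^3(M)$. Then $s(y)\in H^2_-$, so $s(y)=ca$ for some
$c\in\bbR$. Because $b\ge2$, there is a nonzero $x\in H^2(M)$ with
$xy=0$. Since $s(x)\in H^1=0$, it follows that $0=s(xy)=c\,xa$, whence
$c=0$. Thus $I$ maps $H^3(M)$ injectively into $eB^0$, the kernel of~$r$
on~$B^2$. That space has dimension at most~$1$, a contradiction.
So $b=1$.
\end{proof}

\subsection{Irregular curves of plane fields}
Let $D$ be either a $2$-plane field of growth vector $(2,3,5)$ on a
$5$-manifold or a $3$-plane field of growth vector $(3,6)$ on a
$6$-manifold. In each case, every direction in~$D$ is tangent to a unique
irregular (or abnormal) $D$-curve. For this, see Bryant and
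Hsu~\cite{BH} in the first case and Bryant~\cite[\S3]{Bryant} in the
second. The oriented tangent lifts of these curves form a reversible
system on~$N=S(D)$.

\begin{proposition}\label{prop:planefields}
Suppose that $M$ is closed and simply connected and that the system of
irregular $D$-curves is periodic. Then $M$ has the real cohomology ring of
$S^2\times S^3$ in the first case and of $S^3\times S^3$ in the second.
\end{proposition}

\begin{proof}
In the first case, $N$ is a principal circle bundle of dimension~$6$, and
$\iota$ is homotopic to the identity. Proposition~\ref{prop:pairing}(3)
gives $b_3(N)=2$. Since $H^1(M)=H^4(M)=0$, the Gysin sequence of $N\to M$
gives $b_3(N)=b_3(M)+b_2(M)=2b_2(M)$.

In the second case, \eqref{eq:LH} implies~\eqref{eq:vanish}, so
$b_2(M)=0$. Also $2\chi(M)=\chi(N)=0$, so $b_3(M)=2$.
\end{proof}

\section{Examples}\label{sec:examples}

Both constructions use the following standard fact
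(see~\cite[Chapter~7]{ONeill}). Let a compact group~$K$ act freely and
isometrically on a pseudo-Riemannian manifold~$P$, with nondegenerate
orbits. Call a vector \emph{horizontal} if it is orthogonal to the orbit.
Then $P/K$ inherits a metric from the horizontal spaces, and its null
geodesics are exactly the projections of the horizontal null geodesics
of~$P$.

\subsection{The nontrivial sphere bundles over $S^2$}
For $q\ge2$, give $P=S^3\times S^q\subset\bbC^2\times\bbR^{q+1}$ the metric
\[
9\,g_{S^3}-4\,g_{S^q},
\]
where both spheres have radius~$1$. Let $R_\theta=\exp(\theta A)$ be
rotation through the angle~$\theta$ in a fixed $2$-plane of~$\bbR^{q+1}$.
The circle acts freely on~$P$ by
$(x,y)\mapsto(e^{i\theta}x,R_\theta y)$.
Its generator has squared length $9-4|Ay|^2>0$, so the quotient has
signature~$(2,q)$. The quotient is the $S^q$-bundle over~$S^2$ whose
clutching loop generates $\pi_1(\SO(q{+}1))$. When $q=2$, it is~$\blowup$.

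\begin{proposition}\label{prop:bundle}
The quotient metric is Zollfrei. In particular, $\blowup$ carries a
real-analytic Zollfrei metric of signature~$(2,2)$.
\end{proposition}

\begin{proof}
Each null ray of~$P$ contains a unique vector $(\dot x,\dot y)$ with
$|\dot x|=2$ and $|\dot y|=3$. The corresponding geodesic is
\[
x(t)=x\cos2t+\tfrac12\dot x\sin2t,\qquad
y(t)=y\cos3t+\tfrac13\dot y\sin3t .
\]
Restricting to horizontal vectors and dividing by the circle, one obtains
an action of $\bbR/2\pi\bbZ$ on the null rays of the quotient, with the
lifted null geodesics as its orbits. It remains to show that this action
is free.

Horizontality means that $9\la\dot x,ix\ra=4\la\dot y,Ay\ra$. It implies
$|\la\dot x,ix\ra|\le\frac43<|\dot x|$, so the vectors $x$, $ix$,
and~$\dot x$ are linearly independent over~$\bbR$. Suppose that flowing
for time~$t$ has the same effect on $(x,y,\dot x,\dot y)$ as acting
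by~$e^{i\theta}$. From $x(t)=e^{i\theta}x$, it follows that $\sin2t=0$
and $e^{i\theta}=\cos2t$.

If $t$ were an odd multiple of~$\pi/2$, the involution~$R_\pi$ would act
as a quarter turn on the plane of $y$ and~$\dot y$, which is impossible.
If $t$ were an odd multiple of~$\pi$, then $R_\theta$ would be the
identity while $y(t)=-y$. Hence $t\in2\pi\bbZ$.
\end{proof}

Together with Proposition~\ref{prop:four} and the product metric on
$S^2\times S^2$, this proves the classification stated in the
introduction.

\begin{remark}[Double points]
When $q=2$ and $y(t)$ runs along a great circle through the poles, there
is a time~$t$ with $y(t+\pi/2)=R_\pi y(t)$. The corresponding null
geodesic of~$\blowup$ has a double point. So this example does not
satisfy the embeddedness condition of~\cite{LM}.
\end{remark}

\subsection{Infinite fundamental groups}
The next construction is a quaternionic relative of Suhr's circle
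bundles~\cite{Suhr}. For $n\ge1$, put
\[
\la x,x'\ra=\operatorname{Re}\Bigl(\bar x_0x_0'-\sum_{j=1}^n\bar x_jx_j'\Bigr),
\qquad
W=\{\,x\in\bbH^{n+1}\mid\la x,x\ra=1\,\}.
\]
The group $K=\Symp(1)$ acts freely on~$W$ by $k\cdot x=x\bar k$, and
$W/K$ is quaternionic hyperbolic $n$-space. Let $K$ act on
$S^3\subset\bbH$ by left multiplication and on
$S^2\subset\operatorname{Im}\bbH$ by conjugation. For $p=2$ or~$3$,
give $P=W\times S^p$ the diagonal action and the metric
\[
\la\ ,\ \ra-4\,g_{S^p}.
\]

A tangent vector to~$W$ at~$x$ has the form $\dot x=x\eta+u$. Here
$\eta\in\operatorname{Im}\bbH$, and $u$ lies in the negative definite
space $(x\bbH)^\perp$ of dimension~$4n$. The vector $(\dot x,\dot y)$ is
horizontal if and only if
\[
\la\eta,\xi\ra=-4\la\dot y,\xi\cdot y\ra
\qquad\text{for all }\xi\in\operatorname{Im}\bbH,
\]
where $\xi\cdot y=\xi y$ for $p=3$ and $\xi\cdot y=2\,\xi\times y$ for
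$p=2$. This determines $\eta$ from~$\dot y$ and gives $|\eta|=m|\dot y|$,
with $m=4$ for $p=3$ and $m=8$ for $p=2$. Thus the horizontal vectors are
parametrized by the pairs $(\dot y,u)$, and their squared length is
\begin{equation}\label{eq:horizontal}
(m^2-4)\,|\dot y|^2+\la u,u\ra .
\end{equation}
It follows that the orbits are nondegenerate and that $\tM=P/K$ has
signature~$(p,4n)$. It is an $S^p$-bundle over~$W/K$, hence simply
connected. The group $\Symp(1,n)$ acts on it by isometries that cover its
usual action on~$W/K$.

\begin{proposition}\label{prop:infinite}
For $p\in\{2,3\}$ and every $n\ge1$, there is a closed Zollfrei manifold
of signature~$(p,4n)$ whose null geodesics are embedded circles and whose
fundamental group is a cocompact lattice in~$\Symp(1,n)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:horizontal}, a nonzero horizontal null vector has
$\dot y\ne0$ and $u\ne0$. Normalize it by $|\dot y|=1$. Then
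$\la\dot x,\dot x\ra=4$, and its geodesic is
\[
x(t)=x\cos2t+\tfrac12\dot x\sin2t,\qquad y(t)=y\cos t+\dot y\sin t .
\]
This defines an action of $\bbR/2\pi\bbZ$ on the null rays of~$\tM$ that
commutes with~$\Symp(1,n)$.

Suppose that $\bigl(x(t),y(t)\bigr)=k\cdot(x,y)$. Since $u\ne0$, one has
$\sin2t=0$ and $k=\cos2t=\pm1$. Then $y(t)=\pm y$, so $\sin t=0$ and
$k=1$. Now $y(t)=y$ gives $t\in2\pi\bbZ$. Thus every null geodesic
of~$\tM$ is an embedded circle of least period~$2\pi$.

The group $\Symp(1,n)$ contains a torsion-free cocompact
lattice~$\Gamma$~\cite{Borel}, which acts freely, properly, and
cocompactly on $W/K$ and on~$\tM$. By cocompactness, the projections of
the null geodesics to~$W/K$ have diameter at most some constant~$d$.
Only finitely many conjugacy classes of~$\Gamma$ contain an element that
moves some point of~$W/K$ by at most~$d$. Since $\Gamma$ is a finitely
generated linear group, it is residually finite. It therefore has a normal
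subgroup~$\Gamma'$ of finite index that meets these classes only in the
identity.

Every null geodesic of~$\tM$ then maps injectively into
$\Gamma'\backslash\tM$. Hence the null geodesics of this closed manifold
are embedded, and the circle action on its null rays is free.
\end{proof}

\begin{remark}[The remaining question]
The manifolds of Proposition~\ref{prop:infinite} with $p=2$ are
$S^2$-bundles over aspherical manifolds. They are thus higher-dimensional
analogs of case~(3) of Proposition~\ref{prop:four}. I do not know whether
case~(2) or case~(3) occurs in dimension~$4$.
\end{remark}

\end{document}
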